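\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\DD}{\mathfrak D}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\BB}{\mathcal B}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Invariance of homotopy Cartan calculus]{Invariance of homotopy Cartan calculus under inner deformations of $A_\infty$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an inner deformation of a family of $A_\infty$-algebras does not change its noncommutative Cartan calculus, higher homotopies included. In particular, the Gerstenhaber algebra of Hochschild cohomology and all versions of cyclic (co)homology are invariant, with no additional conditions. The corresponding statement for the cohomology of the associated $L_\infty$-algebra is shown to be false.
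\end{abstract}

\maketitle

\section{Introduction}

The field equations of a gauge theory can often be encoded in a minimal $L_\infty$-algebra. Its higher brackets are the interaction vertices, and its cohomology classes are conservation laws. In formal higher-spin gravity, and in conformal theories with slightly broken higher-spin symmetry, this algebra is the symmetrization of an $A_\infty$-algebra obtained by \emph{inner deformation} \cite{SS19,GSS}. The construction is due to Sharapov and Skvortsov \cite{SS21}. One takes a family $m(t)$ of $A_\infty$-structures, forms a cup polynomial $\Psi$ in the derivatives $\partial m/\partial t_j$, and follows the flow $\partial m/\partial s=\Psi$. Since observables are built from cocycles, it matters which cohomological invariants survive the flow.

The best result known to us is that of \cite{SS22}. Its main theorem, Theorem 7.1, says that every Hochschild cycle deforms, and so does every cocycle of the dual complex. Cyclic cohomology is treated there for one flow on dg-algebras. The grading is assumed bounded above by $1$, the differential must not depend on the parameter, and the cocycles must satisfy an extra closedness condition. Whether cyclicity persists beyond first order for the other flows is left open. Remark 6.3 of the same paper raises the extension problem for $L_\infty$-cohomology.

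In Sec.~4 we remove all restrictions in the cyclic case: the deformed and undeformed cyclic differentials are conjugate by an explicit operator (Theorem \ref{T:cyc}). Our main result, Theorem \ref{T:main}, covers the whole calculus. The Hochschild cochains and chains of the two families are connected by quasi-isomorphisms that commute strictly with the braces, the cup product, contractions, Lie derivatives, the Connes operator and all their higher homotopies. What does change is the action of the parameters, which is twisted by the Hamiltonian flow of $\Psi$ (Proposition \ref{P:ham}). In Sec.~7 we settle the question on cyclicity left open in \cite{SS22}. We also show, by a four-dimensional example, that invariance does not extend to $L_\infty$-cohomology (Theorem \ref{T:no}).

Sec.~4 continues the method of \cite{SS22} and relies on Getzler's homotopy formulas \cite{Getzler}. The main theorem is proved differently. We add to $m$ a scalar curvature, which the calculus does not detect. If the curvature solves the Hamilton--Jacobi equation for $\Psi$, the deformation becomes a gauge transformation. Several ingredients have precedents. The derivative $\partial/\partial t_j$ is used as a cochain bounding $\partial m/\partial t_j$ in \cite{SS21}, in order to deform Maurer--Cartan elements. That the curvature $\xi t$ turns absolute Hochschild homology into fibrewise homology is the basis of the categorical Fourier--Laplace transform of Pomerleano and Seidel \cite{PS}. The part of Proposition \ref{P:comp} concerning chains is a variant of their comparison. The view of a curvature as a generating function on the cotangent bundle of the base comes from Kapustin and Rozansky \cite{KR}. Sec.~2 and 3 recall the necessary background.

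\section{Natural operations on Hochschild cochains and chains}

The ground field $k$ has characteristic zero, signs follow the Koszul rule, and formal power series are understood in the graded sense. We often use the fact that a filtered complex with acyclic graded pieces is acyclic, provided the filtration is either increasing, exhaustive and bounded below, or decreasing and complete.

Let $V$ be a graded vector space, $TV=\bigoplus_{r\ge0}V^{\otimes r}$ and $C^\bullet(V)=\Hom(TV,V)$. Cochains of arity zero are allowed. The braces \cite{Getzler,GV}
$$
A\{A_1,\dots,A_p\}(a_1,\dots,a_r)=\sum\pm A(\dots,A_1(\dots),\dots,A_p(\dots),\dots)
$$
define the product $A\circ C=A\{C\}$, whose graded commutator is the Gerstenhaber bracket. An \emph{$A_\infty$-structure} is a cochain $m$ of degree $1$, with no component of arity zero, such that $m\circ m=0$. It gives the differential $\delta=[m,\cdot\,]$ and the cup product $A\cup C=(-1)^{|A|-1}m\{A,C\}$. They obey
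\begin{equation}\label{leib}
\delta\big(m\{A,C\}\big)=-m\{\delta A,C\}-(-1)^{|A|}m\{A,\delta C\}.
\end{equation}

Adjoin a unit $e$ of degree $-1$ and put $V^+=V\oplus ke$. Cochains on $V$ are extended to $V^+$ as \emph{normalized} cochains, that is, they vanish when some argument is $e$. We set $m^+=m+m_e$, where $m_e$ is binary, vanishes on $V\otimes V$, and
$$
m_e(e,a)=a,\qquad m_e(a,e)=-(-1)^{|a|}a .
$$
A chain is a linear combination of words $\alpha=(a_0,\dots,a_r)$ with letters in $V^+$. A word with $a_i=e$ for some $i\ge1$ is zero. The words having at least one letter in $V$ span the space $\bar C_\bullet(V)$. Those with $a_0\in V$ span the subspace $C_\bullet(V)=V\otimes TV$. Following \cite{Getzler}, put
\begin{align*}
L_A\alpha&=\textstyle\sum\pm(a_0,\dots,A(\dots),\dots)+\sum\pm(A(\dots,a_0,\dots),\dots),\\
i(A_1,\dots,A_p)\alpha&=\textstyle\sum\pm\big(m^+(\dots,A_1(\dots),\dots,A_p(\dots),\dots,a_0,\dots),\dots\big),\\
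S(A_1,\dots,A_p)\alpha&=\textstyle\sum\pm(e,\dots,A_1(\dots),\dots,A_p(\dots),\dots,a_0,\dots),\\
L(A,C)\alpha&=\textstyle\sum\pm(a_0,\dots,A(\dots),\dots,C(\dots),\dots)\\
&\quad+\textstyle\sum\pm(A(\dots,a_0,\dots),\dots,C(\dots),\dots)\\
&\quad+\textstyle\sum\pm(A(\dots,C(\dots),\dots,a_0,\dots),\dots).
\end{align*}
The dots are filled with $a_1,\dots,a_r$ in all ways that keep the cyclic order of the letters. Each sign is the Koszul sign relative to the order in which $m^+$ or $e$ comes first, then the cochains, then $a_0,\dots,a_r$.

The Hochschild differential is $b=L_{m^+}$, the Connes operator is $B=S(\varnothing)$, and the contraction is $i_A=i(A)$. With a variable $u$ of degree $2$, put $D=b-uB$, $I(\dots)=i(\dots)-uS(\dots)$ and $I_A=I(A)$. Getzler's homotopy formulas \cite{Getzler}, also listed in \cite[Sec.~8]{SS22}, state that
\begin{equation}\label{G1}
D^2=0,\qquad [D,L_A]=L_{\delta A},\qquad [D,I_A]+I_{\delta A}=uL_A ,
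\end{equation}
and that, for odd cocycles $A$ and $C$,
\begin{equation}\label{G2}
[D,I(A,C)]-I_AI_C+I_{A\cup C}=uL(A,C).
\end{equation}
Taking the commutator of \eqref{G2} with $D$ and cancelling $u$ gives
\begin{equation}\label{G3}
L_{A\cup C}=L_AI_C+I_AL_C+[D,L(A,C)].
\end{equation}

\begin{definition}
A \emph{natural operation} is a multilinear map from cochains to cochains, or from cochains and one chain to chains, given by a formula of the above type. The cochains and any number of copies of $m^+$ are substituted into one another according to a fixed planar pattern, and the free places are filled with letters. An output word may begin with $e$. Each copy of $m^+$ must have at least two arguments prescribed by the pattern, a prescribed argument being a cochain, another copy of $m^+$, or $a_0$.
\end{definition}

The braces, the products $m\{A_1,\dots,A_p\}$ with $p\ge2$, and the operators $L$, $i$, $S$, $B$ are natural. So are the operations of the Kontsevich--Soibelman operad \cite{KS,DTT}. On cohomology, $\cup$, $[\,,]$, $i$, $L$ and $B$ form the noncommutative Cartan calculus.

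The identities between natural operations and the two differentials come from cancelling patterns in pairs. They use only the Maurer--Cartan equation and the unit property. They therefore remain valid when $m^+$ is replaced by any $\mu$ such that $\mu-m_e$ is normalized and $\mu\circ\mu=0$, even if $\mu$ has a component of arity zero, called its \emph{curvature}. The scalars may also form a commutative dg-algebra $(\Omega,d_\Omega)$. In that case the equation is $d_\Omega\mu+\mu\circ\mu=0$, and the differentials are $d_\Omega+[\mu,\cdot\,]$ and $d_\Omega+L_\mu$.

A complex of cochains and a complex of chains, closed under the natural operations defined by such a $\mu$, will be called a \emph{calculus pair}. A \emph{morphism} of pairs consists of two maps that commute with the differentials and with all natural operations. It is a \emph{quasi-isomorphism} if both maps are.

\section{Families and their inner deformations}

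Let $R=k[[t_1,\dots,t_n]]$, where the $t_j$ have even degrees, and put
$$
\g=C^\bullet(V)[[t]],\qquad \C=\bar C_\bullet(V)[[t]].
$$
A \emph{family} is an $A_\infty$-structure $m\in\g$. We write $\partial_j=\partial/\partial t_j$ and denote derivatives by subscripts in parentheses, so that $m_{(j)}=\partial m/\partial t_j$. Each $m_{(j)}$ is an odd cocycle. For a nonempty sequence $J=(j_1,\dots,j_l)$ we define the odd cocycle $\Phi_J=\Phi_J[m]$ by
$$
\Phi_j=m_{(j)},\qquad \Phi_{jJ}=m_{(j)}\cup\Phi_J=m\{m_{(j)},\Phi_J\}.
$$

\begin{definition}
Let $s$ be an even variable. A family $\tilde m\in\g[[s]]$ with $\tilde m|_{s=0}=m$ is an \emph{inner deformation} of $m$ if
\begin{equation}\label{flow}
\tilde m_{(s)}=\sum_Jc^J\Phi_J[\tilde m]+[\tilde m,U]
\end{equation}
for some $U\in\g[[s]]$ and finitely many $c^J\in R[[s]]$. Its \emph{Hamiltonian} is
$$
\Psi(t,p)=\sum_Jc^Jp_J,\qquad p_J=p_{j_1}\cdots p_{j_l}.
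$$
\end{definition}

The inner deformations of \cite{SS21,SS22} are those with $U=0$ and $c^J\in R$. For any such coefficients, \eqref{flow} has a unique solution, which is a family of $A_\infty$-structures \cite[Th.~6.2]{SS22}. The term with $U$ makes \eqref{flow} a condition on cohomology classes only. In particular, it absorbs any change in the bracketing of the cup products.

\section{Inner deformations of cyclic (co)cycles}

Let $\mathcal E$ be the algebra of differential operators in $t$ with coefficients in $\operatorname{End}(\bar C_\bullet(V))[[t]][u]$. For any family we have $[\partial_j,D]=L_{m_{(j)}}$. By \eqref{G1}, Getzler's connection
$$
\nabla_j=u\partial_j+I_{m_{(j)}}
$$
commutes with $D$. Define even operators $K_J\in\mathcal E$ by
\begin{equation}\label{K}
K_j=\partial_j,\qquad K_{jJ}=\partial_jI_{\Phi_J}+\nabla_jK_J-L(m_{(j)},\Phi_J).
\end{equation}

\begin{lemma}\label{L:K}
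$[K_J,D]=L_{\Phi_J}$.
\end{lemma}

\begin{proof}
We use induction on the length of $J$, the case of length one being clear. By \eqref{G1} and the induction hypothesis,
\begin{align*}
[\partial_jI_{\Phi_J},D]&=L_{m_{(j)}}I_{\Phi_J}-u\partial_jL_{\Phi_J},\\
[\nabla_jK_J,D]&=u\partial_jL_{\Phi_J}+I_{m_{(j)}}L_{\Phi_J}.
\end{align*}
The last term of \eqref{K} contributes $[D,L(m_{(j)},\Phi_J)]$. By \eqref{G3} the sum is $L_{\Phi_{jJ}}$.
\end{proof}

Now let $\tilde m$ be an inner deformation, with cyclic differential $\tilde D$. Form the operators $K_J\in\mathcal E[[s]]$ for $\tilde m$ and put $K=\sum c^JK_J-L_U$. Lemma \ref{L:K} and \eqref{G1} give
$$
[K,\tilde D]=L_{\tilde m_{(s)}}=\tilde D_{(s)} .
$$
Let $F\in\mathcal E[[s]]$ be the unique solution of
\begin{equation}\label{F}
F_{(s)}=KF,\qquad F|_{s=0}=1 .
\end{equation}
It is invertible. The operator $G=\tilde DF-FD$ vanishes at $s=0$ and satisfies $G_{(s)}=KG$. Hence $G=0$.

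For a graded $k[u]$-module $W$, consider the complexes
$$
(\bar C_\bullet(V)\otimes W)[[t]],\qquad \Hom(\bar C_\bullet(V)\otimes W,k)[[t]]
$$
with differential $D$. The module $W=k$ gives Hochschild (co)homology, and $W=k[u,u^{-1}]/uk[u]$ gives cyclic (co)homology. The modules $k[u]$ and $k[u,u^{-1}]$, after $u$-adic completion, give the negative and periodic theories. The algebra $\mathcal E$ acts on the first complex from the left. It acts on the second from the right: the coefficients act by composition, and $\phi\cdot\partial_j=-\phi_{(j)}$. This proves the following.

\begin{theorem}\label{T:cyc}
For every inner deformation, $\tilde D=FDF^{-1}$. The maps $\alpha\mapsto F\alpha$ and $\phi\mapsto\phi\cdot F^{-1}$ identify each of the above complexes for $m$, extended by $[[s]]$, with the corresponding complex for $\tilde m$. These isomorphisms are $k[u][[s]]$-linear and equal the identity modulo $s$.
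\end{theorem}

At $u=0$ the operator $K$ preserves $C_\bullet(V)[[t,s]]$, so this contains \cite[Th.~7.1]{SS22}.

Let $\lambda$ be the cyclic permutation of letters. A \emph{cyclic cocycle} is a functional $\phi\in\Hom(C_\bullet(V),k)[[t]]$ with $\phi\lambda=\phi$ and $\phi b=0$.

\begin{corollary}\label{C:ext}
Every cyclic cocycle of $m$ extends to a cyclic cocycle of $\tilde m$. More generally, every cyclic cocycle of $\tilde m$ modulo $s^N$ extends to all orders in $s$.
\end{corollary}

\begin{proof}
Take $W=k[u,u^{-1}]/uk[u]$. For any $A_\infty$-algebra, the projection $\bar C_\bullet(V)\otimes W\to C_\bullet(V)/(1-\lambda)$ is a quasi-isomorphism; see \cite[Th.~2.1.5]{Loday} and \cite{CV}. (Filtering by the number of letters from $V$ reduces this to the periodic resolutions of cyclic groups.) Its transpose for $\tilde m$ is thus a quasi-isomorphism modulo $(t,s)$, and hence over $R[[s]]$ and over $R[s]/(s^N)$.

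By Theorem \ref{T:cyc}, reduction modulo $s^N$ is therefore surjective on the cohomology of cyclic cochains. So the given cocycle extends up to a cyclic coboundary, and coboundaries always extend.
\end{proof}

\begin{remark}
Induction with \eqref{G2} shows that $uK_J+I_{\Phi_J}$ is homotopic to $\nabla_{j_1}\cdots\nabla_{j_l}$. Up to homotopy, \eqref{F} is thus the Schr\"odinger equation $\nabla_s\alpha=\Psi(t,\nabla)\alpha$, with $u$ as the Planck constant.
\end{remark}

\section{Scalar curvature and the Hamilton--Jacobi equation}

To treat all operations at once, we embed the problem in a larger calculus pair, in which $\partial_j$ is itself a cochain. Let $\xi_1,\dots,\xi_n$ be variables of degrees $2-|t_j|$.

A \emph{polydifferential cochain} on $V^+[[t]]$ has components
$$
A(a_1,\dots,a_r)=\sum A_{I_1\dots I_r}(\partial^{I_1}a_1,\dots,\partial^{I_r}a_r).
$$
Here the $A_{I_1\dots I_r}$ are $R$-multilinear, and the total order $|I_1|+\dots+|I_r|$ is bounded uniformly in $r$. The cochain is normalized if it vanishes when an argument is the constant $e$. Let $\DD$ be the space of polynomials in $\xi$ whose coefficients are normalized polydifferential cochains with values in $V[[t]]$. There is an inclusion $\iota:\g\to\DD$. We also put
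$$
\DD^+=\DD\oplus R[\xi]e\oplus\bigoplus_jR[\xi]\partial_j ,
$$
where $e$ is regarded as a cochain of arity zero and $\partial_j$ as a cochain of arity one. Braces involving at least one element of $\DD$, and otherwise elements of $\DD^+$, again lie in $\DD$.

For the chains, take words with letters in $V^+[t]$ that are multilinear over $k$ only. As before, a word with the constant $e$ at a positive position is zero, and we keep only the words having a letter in $V[t]$. Tensor their span with $k[\xi^{-1}]$, on which $\xi_j$ acts by multiplication, with monomials containing a positive power discarded. Let $\M$ be the completion of this space with respect to the total degree in $\xi^{-1}$ and in the variables $t$ of all letters. Each element of $\DD^+$ lowers this degree by a bounded amount, so the operations of Sec.~2 make sense on $\M$.

Define $\pi:\M\to\C$ by setting $\xi^{-1}=0$ and identifying the variables $t$ of all letters. This map kills the words that have a letter from $Re$ at a positive position.

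Let $\tilde m\in\g[[s]]$ be any family, and let $f\in R[\xi][[s]]$ be of degree $2$ with $f|_{s=0}=\sum\xi_jt_j$. Put
\begin{equation}\label{mu}
\mu=\tilde m^++fe .
\end{equation}
Then $\mu\circ\mu=0$, because $m_e(fe,a)+(-1)^{|a|}m_e(a,fe)=0$. From now on we omit $[[s]]$ from the notation for pairs, and a subscript shows which structure defines the operations.

\begin{proposition}\label{P:comp}
The maps
$$
(\g,\C)_{\tilde m}\xleftarrow{\ (1,\pi)\ }(\g,\M)_\mu\xrightarrow{\ (\iota,1)\ }(\DD,\M)_\mu
$$
are quasi-isomorphisms of calculus pairs.
\end{proposition}

The proof rests on an auxiliary complex. Take variables $y_j$ with $|y_j|=|t_j|$, and let $(y)$ be the ideal they generate in $k[y]$. Put
$$
N=V[y]\oplus(y)e\cong V^+[y]/ke,\qquad \BB=TN\otimes k[\xi^{-1}].
$$
The total degree in $y$ and $\xi^{-1}$ is called the \emph{weight}. Thus $\BB=\bigoplus_w\BB_w$ and $\BB_0=TV$. We give $\BB$ the weight-preserving differential
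$$
d_\BB=d_{\rm bar}+\sum_j\xi_j\eta_j .
$$
Here $d_{\rm bar}$ applies $m_e$ to neighbouring letters, and $\eta_j$ inserts the letter $y_je$ into all gaps.

\begin{lemma}\label{L:B}
The complex $\BB_w$ is acyclic for $w>0$.
\end{lemma}

\begin{proof}
The complex $(TN,d_{\rm bar})$ is the normalized bar complex of the algebra $(k\oplus V[-1])\otimes k[y]$, where $V$ has zero multiplication. The $\eta_j$ are shuffle products with the one-letter words $y_je$, and these words generate the exterior algebra $\operatorname{Tor}^{k[y]}(k,k)$. By the Eilenberg--Zilber theorem, applying the $\eta_j$ to $TV\subset TN$ gives a quasi-isomorphism $\Lambda[\eta]\otimes TV\to TN$.

In each weight the filtration by the degree in $\xi^{-1}$ is finite. Hence $\BB$ is quasi-isomorphic to $\Lambda[\eta]\otimes k[\xi^{-1}]\otimes TV$ with differential $\sum\xi_j\eta_j$. This Koszul complex is exact in positive weights.
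\end{proof}

\begin{proof}[Proof of Proposition \ref{P:comp}]
The curvature $fe$ has arity zero, so it enters the differentials but no natural operation. Moreover, $A\{fe\}=0$ for $A\in\g$, and $\pi L_{fe}=0$. Hence both arrows are morphisms. By the $s$-adic filtration, it suffices to prove that $\iota$ and $\pi$ are quasi-isomorphisms at $s=0$, where $\mu=m^++\sum\xi_jt_je$.

A polydifferential cochain is an $R$-multilinear function of the Taylor series $a_i(t+y)$ of its arguments. Similarly, in a word of $\M$ we denote by $t$ the variable of $a_0$, and write the variable of any other letter as $t+y$. These substitutions respect normalization and give
\begin{equation}\label{jets}
\DD=\bigoplus_w\Hom(\BB_w,V)[[t]],\qquad \M=\prod_w(V^+\otimes\BB_w)'[[t]].
\end{equation}
The prime means that words made only of multiples of $e$ are omitted.

In this description the differentials consist of terms of two kinds.
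\begin{enumerate}
\item[(a)] The structure $\mu$ acts on letters from $N$ only. It then equals $m(t+y)+m_e+\sum\xi_jy_je$, since normalization removes $\sum\xi_jt_je$.
\item[(b)] The arguments of $\mu$ include the value of the cochain, or the letter $a_0$. The other arguments are then evaluated at $y=0$, so only letters from $V\subset N$ contribute.
\end{enumerate}
Consequently the differential of $\DD$ does not raise the weight, and that of $\M$ does not lower it. The map $\iota$ is the inclusion of the subcomplex of weight zero, and $\pi$ is the projection onto the quotient of weight zero. It remains to show that the graded pieces of weight $w>0$ are acyclic.

On such a piece, $m(t+y)$ is replaced by $m(t)$, and the differential is $d_0+d_1$. Here $d_0$ is induced by $d_\BB$, while $d_1$ collects the terms (b) and those terms (a) that contain $m(t)$. Grade $\BB_w$ by
$$
\epsilon=(\text{number of letters from }(y)e)+2\,(\text{degree in }\xi^{-1}).
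$$
Then $0\le\epsilon\le2w$, the differential $d_\BB$ lowers $\epsilon$ by one, and $d_1$ preserves $\epsilon$.

By Lemma \ref{L:B}, $\BB_w$ has a contracting homotopy. We can choose it to raise $\epsilon$ by one and to preserve the number of letters from $V[y]$, as $d_\BB$ preserves that number. It induces an operator $h$ on the graded piece with $[d_0,h]=1$. The operator $[d_1,h]$ shifts the bounded grading $\epsilon$ by one in a fixed direction, so it is nilpotent. Thus $[d_0+d_1,h]=1+[d_1,h]$ is a null-homotopic automorphism of the graded piece, which is therefore acyclic.
\end{proof}

So far the higher terms of $f$ were arbitrary. Suppose now that $\tilde m$ is an inner deformation with Hamiltonian $\Psi$. The Hamilton--Jacobi equation
\begin{equation}\label{HJ}
\frac{\partial f}{\partial s}+\Psi\Big(t,-\frac{\partial f}{\partial t}\Big)=0,\qquad f|_{s=0}=\sum_j\xi_jt_j ,
\end{equation}
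determines a unique $f\in R[\xi][[s]]$, order by order in $s$.

\begin{proposition}\label{P:gauge}
For this $f$, there is an element $X\in\DD^+[[s]]$ such that $\mu_{(s)}=[\mu,X]$.
\end{proposition}

\begin{proof}
Put $q_j=-\partial f/\partial t_j$ and $q_J=q_{j_1}\cdots q_{j_l}$. The Leibniz rule for $\partial_j$ says that
$$
[\mu,\partial_j]=-\mu_{(j)}=-\tilde m_{(j)}+q_je .
$$
Each $\Phi_J=\Phi_J[\tilde m]$ is a cocycle for $[\mu,\cdot\,]$, because $\iota$ is a cochain map. Also $\mu\{e,\Phi_J\}=\Phi_J$. So \eqref{leib}, applied to $\mu$, gives
$$
\big[\mu,\mu\{\partial_j,\Phi_J\}\big]=\mu\{\tilde m_{(j)}-q_je,\Phi_J\}=\Phi_{jJ}-q_j\Phi_J .
$$
Define elements of $\DD^+[[s]]$ by
$$
X_j=-\partial_j,\qquad X_{jJ}=\mu\{\partial_j,\Phi_J\}+q_jX_J .
$$
The differential $[\mu,\cdot\,]$ commutes with multiplication of a cochain by elements of $R[\xi][[s]]$. Induction therefore yields
\begin{equation}\label{scalar}
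\Phi_J=q_Je+[\mu,X_J].
\end{equation}
Put $X=\sum c^JX_J+U$. By \eqref{flow} and \eqref{scalar},
$$
\mu_{(s)}=\big(f_{(s)}+\Psi(t,q)\big)e+[\mu,X].
$$
The first term vanishes by \eqref{HJ}.
\end{proof}

\section{Invariance of the calculus}

We keep $f$, $\mu$ and $X$ as in Proposition \ref{P:gauge} and write $\mu^0=\mu|_{s=0}$. Let $\Omega=k[\sigma,d\sigma]$ be the algebra of polynomial forms on a line, and put
$$
\hat\mu=\mu(\sigma s)+s\,d\sigma\,X(\sigma s),
$$
where $\sigma s$ is substituted for $s$. The element $\hat\mu-m_e$ lies in $(\Omega\otimes\DD^+)[[s]]$, and
$$
d_\Omega\hat\mu+\hat\mu\circ\hat\mu=s\,d\sigma\,\big(\mu_{(s)}-[\mu,X]\big)(\sigma s)=0 .
$$
So $\hat\mu$ defines a calculus pair $(\Omega\otimes\DD,\Omega\otimes\M)_{\hat\mu}$. Setting $d\sigma=0$ and $\sigma=0$ or $1$ gives morphisms from this pair to $(\DD,\M)_{\mu^0}$ and to $(\DD,\M)_\mu$.

Modulo $s$ we have $\hat\mu=\mu^0$. By the Poincar\'e lemma, the two morphisms are then quasi-isomorphisms, and they induce the same map in cohomology. By the $s$-adic filtration, they are quasi-isomorphisms before reduction as well. Applying Proposition \ref{P:comp} to $\tilde m$, and to the family $m$ regarded as constant in $s$, we obtain the chain of quasi-isomorphisms
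\begin{equation}\label{zig}
\begin{gathered}
(\g,\C)_m\leftarrow(\g,\M)_{\mu^0}\to(\DD,\M)_{\mu^0}\leftarrow(\Omega\otimes\DD,\Omega\otimes\M)_{\hat\mu}\\
\to(\DD,\M)_\mu\leftarrow(\g,\M)_\mu\to(\g,\C)_{\tilde m}.
\end{gathered}
\end{equation}
This establishes our main result.

\begin{theorem}\label{T:main}
Let $\tilde m$ be any inner deformation of a family $m$. The calculus pairs $(\g[[s]],\C[[s]])$ defined by $m$ and by $\tilde m$ are connected by $k[[s]]$-linear quasi-isomorphisms that commute with all natural operations. In particular, there are isomorphisms
$$
\Theta:H(\g,m)[[s]]\to H(\g[[s]],\tilde m),\qquad \Theta:H(\C,m)[[s]]\to H(\C[[s]],\tilde m)
$$
that equal the identity modulo $s$ and intertwine $\cup$, $[\,,]$, $i$, $L$ and $B$.
\end{theorem}

The same statement holds for the subcomplex $C_\bullet(V)[[t]]$ and the operations that keep $a_0$ inside the first letter. One only restricts $\M$ to words with $a_0\in V[t]$, which replaces $(V^+\otimes\BB_w)'$ by $V\otimes\BB_w$ in \eqref{jets}. We do not claim that $\Theta$ coincides with the map induced by $F$.

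The isomorphism $\Theta$ is not $R$-linear in general, and we can say exactly how it transforms the parameters. Let $p_J$ act by $\Phi_J\cup$ on cochains and by $i_{\Phi_J}$ on chains. All the cohomology groups in Theorem \ref{T:main} then become modules over $R[p][[s]]$. The equations $p_j=-\partial f/\partial t_j$ can be solved for $\xi=-p+O(s)$. They define elements of $R[p][[s]]$,
$$
T_j=\frac{\partial f}{\partial\xi_j}=t_j+s\frac{\partial\Psi}{\partial p_j}+O(s^2),\qquad
P_j=-\xi_j=p_j-s\frac{\partial\Psi}{\partial t_j}+O(s^2).
$$
This is the canonical transformation with generating function $f$. When $\Psi$ does not depend on $s$, it is the Hamiltonian flow of $\Psi$.

\begin{proposition}\label{P:ham}
For every class $x$, one has $\Theta(t_jx)=T_j\Theta(x)$ and $\Theta(p_jx)=P_j\Theta(x)$.
\end{proposition}

\begin{proof}
Cocycles from $\DD^+$ act on the cohomology of $\DD$ and $\M$ through $\cup$ and $i$, and coboundaries act by zero. The cocycle $ge$ multiplies the value of a cochain, or the letter $a_0$, by $g$. The maps $\iota$ and $\pi$ commute with the actions of $Re$ and of $\g$.

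By \eqref{scalar}, an element $g(t,p)$ therefore acts as $g(t,-\partial f/\partial t)\,e$. So for $\tilde m$ the elements $T_j$ and $P_j$ act as $(\partial f/\partial\xi_j)e$ and $-\xi_je$. For $m$ the elements $t_j$ and $p_j$ act as $t_je$ and $-\xi_je$. These are the values at $\sigma=1$ and $\sigma=0$ of the cocycles $\partial\hat\mu/\partial\xi_j$ and $-\xi_je$, which act on the middle term of \eqref{zig}.
\end{proof}

Thus invariance is a property of the family and not of its fibres. For instance, $\Psi=p_1$ gives the shift $t_1\mapsto t_1+s$, which may well change the cohomology of the fibre at $t=0$.

\section{Applications to dg-algebras and $L_\infty$-cohomology}

We return to the setting of \cite[Sec.~8]{SS22}. Let $\mathcal A$ be a one-parameter family of dg-algebras with a differential $d$ of degree $-1$ and a closed trace $\mathrm{Tr}$. On $V=\mathcal A[1]$ consider the family $m=vd+m_2$, with parameters $t$ and $v$ of degrees $0$ and $2$. Here $m_2(a,c)=(-1)^{|a|}ac$, the degree being taken in $V$. The cocycles
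$$
\Psi_0=m_{(t)},\qquad \Psi_{r+1}=d\cup\Psi_r
$$
generate inner deformations $\tilde m$. The structures $\bar m=\tilde m|_{v=0}$ are the minimal $A_\infty$-algebras used in applications.

The functionals $\tau_l=\mathrm{Tr}\circ i_d^{\,l}$ are given by
$$
\tau_l(a_0,\dots,a_l)=\pm\mathrm{Tr}(a_0\,da_1\cdots da_l),
$$
and they are cyclic cocycles of $m_2$. They vanish on any word that contains a $d$-exact letter. Hence $\tau_lL_d=0$, so that $\tau_lb=0$ for the whole family $m$. For the same reason $\tau_lL(d,\Psi_r)=0$.

We repeat the computation of \cite[Prop.~8.1]{SS22} without setting $v=0$. Equation \eqref{G3} at $u=0$ gives $\tau_lL_{\Psi_{r+1}}=\tau_{l+1}L_{\Psi_r}$, and therefore
$$
\tau_lL_{\Psi_r}=\tau_{l+r}L_{m_{(t)}}=-(\tau_{l+r})_{(t)}\,b .
$$
So $\tau_l+s(\tau_{l+r})_{(t)}$ is a cyclic cocycle of $\tilde m$ modulo $s^2$. We apply Corollary \ref{C:ext} and then set $v=0$.

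\begin{corollary}
For all $l,r\ge0$, the minimal $A_\infty$-algebra $(V,\bar m)$ generated by $\Psi_r$ has a cyclic cocycle of the form
$$
\tau_l+s(\tau_{l+r})_{(t)}+O(s^2).
$$
\end{corollary}

In \cite{SS22}, a cyclic deformation of $\tau_l$ to all orders is constructed for $r=1$, assuming that $\mathcal A$ vanishes in degrees above $1$ and that $d$ does not depend on $t$. None of these restrictions is needed.

Finally, consider the $L_\infty$-algebra obtained by symmetrizing an $A_\infty$-structure $m$. Its cochains with trivial coefficients are the functions on the graded manifold $V$. The differential is the vector field
$$
Qa=\sum_rm_r(a,\dots,a).
$$
Cyclic cocycles give $Q$-closed functions. By Corollary \ref{C:ext}, all such functions and their products survive every inner deformation. The remaining cocycles need not.

\begin{theorem}\label{T:no}
There exist a one-parameter family of four-dimensional graded associative algebras, an inner deformation of this family, and a cocycle of the associated Lie algebra that does not extend to first order in $s$.
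\end{theorem}

\begin{proof}
Let $|t|=0$, and let $\mathcal A$ have a basis $\theta_1,\dots,\theta_4$ with $|\theta_i|=-i$ and product
$$
\theta_i\theta_j=\begin{cases}t\,\theta_{i+j}&\text{if $i$ and $j$ are both odd,}\\ \theta_{i+j}&\text{otherwise.}\end{cases}
$$
Here $\theta_i=0$ for $i>4$. The product is associative, as one sees by putting $\theta_i=\theta^i/t^{\lfloor i/2\rfloor}$ in $k((t))[\theta]/(\theta^5)$.

Take $m=m_2$ on $V=\mathcal A[1]$, and consider the inner deformation generated by $m_{(t)}\cup m_{(t)}$. It has $|s|=-2$. The only nonzero value of this cocycle on basis elements is
$$
(m_{(t)}\cup m_{(t)})(\theta_1,\theta_1,\theta_1,\theta_1)=m_2(\theta_2,\theta_2)=-\theta_4 .
$$
Let $x,\alpha,z,\beta$ be the coordinates on $V$ dual to $\theta_1,\dots,\theta_4$. Their degrees are $2,3,4,5$. Modulo $s^2$, the deformed differential is
$$
Qx=Qz=0,\qquad Q\alpha=tx^2,\qquad Q\beta=2txz-sx^4 .
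$$
The function $J=2z\alpha-x\beta$ is closed for $Q_0=Q|_{s=0}$. For any function $J_1$, polynomial or formal,
$$
Q(J+sJ_1)=s\,(x^5+Q_0J_1)+O(s^2).
$$
The image of $Q_0$ is divisible by $t$, while $x^5$ is not. Hence $J$ has no first-order extension.
\end{proof}

\end{document}
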